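\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newdefinition{rem}{Remark}
\newdefinition{defi}{Definition}
\newproof{proof}{Proof}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\begin{frontmatter}
\title{Closed forms of the Gauss hypergeometric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the families $F(a+kw,b+lw;c+mw;x)$, with $k,l,m$ integers and $x\neq 0,1$ fixed, which are finite sums of gamma products in $w$. We leave aside the families along which the hypergeometric equation is always reducible. Up to contiguity and the classical symmetries, there remain Kummer's formula, the dihedral formula, and exactly fifteen others. A closed form forces a direct image of the Euler integrand to split into rigid local systems in the sense of Katz, and we find all the rational maps for which this happens.
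\end{abstract}
\end{frontmatter}

\section{Introduction}

This article is about the values of the Gauss function $F={}_2F_1$ along a line of parameters,
\begin{equation}\label{line}
f(w)=F(a,b;c;x),\qquad (a,b,c)=(a_0,b_0,c_0)+w(k,l,m).
\end{equation}
The direction $(k,l,m)\in\Z^3$ is nonzero, the argument $x$ is fixed, and $c$ is not a constant nonpositive integer. We use the principal branch, taken from above on $(1,\infty)$. The problem is to know when $f$ can be written with gamma functions. At $x=1$ this is answered by Gauss's formula, so we assume $x\neq0,1$. Two classical cases are
\begin{align}
F(a,b;1+b-a;-1)&=\frac{\Gamma(1+b-a)\Gamma(1+b/2)}{\Gamma(1+b)\Gamma(1+b/2-a)},\label{kummer}\\
F(w+\tfrac12,w;2w;x)&=\frac1{\sqrt{1-x}}\Big(\frac{1+\sqrt{1-x}}2\Big)^{1-2w}.\label{dihedral}
\end{align}
Gosper found several ``strange'' evaluations, such as that of $F(\frac12,w;\frac52-2w;\frac14)$, see \cite{GS}. Such identities are usually studied through the following notion.

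\begin{defi}[Closed form in \cite{Iw}]\label{defone}
The line \eqref{line} has a one-term closed form if $f(w+1)/f(w)$ is a rational function.
\end{defi}

The problem of finding all these lines is posed by Iwasaki in \cite{Iw}. To our knowledge it stands as follows.
\begin{itemize}
\item For a given direction, identities can be searched for with contiguity relations. Ebisu \cite{Eb} tabulated the results for small directions. Beukers and Forsg\aa rd \cite{BF} pursued this method, and related the special arguments to the critical values of the Euler kernel.
\item Arithmetic necessary conditions, and finiteness for each fixed direction, are proved in \cite{Iw,IK} in certain real regions of parameters.
\item No bound on the direction is known. In particular it is not known whether the strange evaluations are finite in number, even up to contiguity.
\end{itemize}

We treat all directions at once. Definition \ref{defone} is not stable under contiguity, so we use the wider notion of \cite{PWZ}.

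\begin{defi}\label{defclosed}
The line \eqref{line} has a closed form if, for some $d\geq1$, $f$ is a finite sum of meromorphic functions $h$ such that $h(w+d)/h(w)$ is rational.
\end{defi}

Each such $h$ is the product of a periodic function, an exponential and a quotient of gamma functions. Since $d$ is free, we may and do assume $\gcd(k,l,m)=1$. A line is \emph{resonant} if one of $a,b,c-a,c-b$ is a constant integer. The hypergeometric equation is then reducible for every $w$. \textbf{From now on all lines are nonresonant.}

The idea of relating closed forms to rigidity appears in Combot \cite{Co}. He classifies the Schr\"odinger equations whose solutions are built from the rigid operators of Katz \cite{Ka2}, by listing the pullbacks which can produce them. In our problem rigidity is not an assumption: a closed form forces it, on the other side of a Mellin transform \cite{LS,Ka1}. We then list the possible maps with their monodromy groups, in the manner of the polynomial moment problem \cite{PM}. Section 2 proves the criterion, Theorem \ref{thm1}. Section 3 studies the monodromy, and Section 4 proves the classification, Theorem \ref{thm2}. Section 5 gives examples, and the Appendix contains the computations of critical values.

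The Euler integrand is
$$\Phi=t^{b}(1-t)^{c-b}(1-xt)^{-a}=\Phi_0\,\phi^w,\qquad \phi=t^{l}(1-t)^{m-l}(1-xt)^{-k}.$$
Its exponents at the points $(t_1,t_2,t_3,t_4)=(0,1,1/x,\infty)$ are
$$\alpha(w)=(b,c-b,-a,a-c)=\alpha(0)+wn,\qquad n=(l,m-l,-k,k-m).$$
Let $\LL$ be the rank one local system defined by $\Phi_0$ on $U=\mathbb{P}^1\setminus\{t_1,\dots,t_4\}$. Let $V=\phi_*\LL$, a local system on the complement of a finite set in $\C^*$, whose coordinate we write $s$. An irreducible constituent of $V$ is \emph{essential} if it is not the rank one system defined by a power $s^\beta$. We write $[-1]$ for the map $s\mapsto-s$.

\begin{thm}\label{thm1}
The line \eqref{line} has a closed form if and only if one of the following holds.
\begin{itemize}
\item $V$ is \emph{split}: it has two essential constituents.
\item $V$ is \emph{symmetric}: it has a single essential constituent $W$, and $[-1]^*W\simeq W$.
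\end{itemize}
Two terms then suffice, with $d=1$ in the first case and $d=2$ in the second.
\end{thm}

Two lines are \emph{equivalent} if they are related by the following operations: adding an integer vector to $(a,b,c)$; replacing $w$ by $\pm w+w_0$; replacing $\alpha$ by $-\alpha$; relabelling the four points, with their exponents, by a M\"obius map. These include the transformations of Euler and Pfaff and the exchange of $a$ and $b$. They change $V$ only by a twist by $s^\beta$, by duality, or by a map $s\mapsto\lambda s^{\pm1}$. So they preserve the criterion of Theorem \ref{thm1}.

\begin{thm}\label{thm2}
A nonresonant line has a closed form if and only if it is equivalent to one of the following.
\begin{itemize}
\item A Kummer line: $x=-1$ and $c=1+b-a$, in any direction.
\item The dihedral line $F(w+\frac12,w;2w;x)$, with any $x$.
\item One of the fifteen lines $F(kw+\gamma,lw;mw;x)$ below.
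\end{itemize}
$$\begin{array}{r|c|c|c|c|c}
 &(k,l,m)&n&\gamma&x&d\\ \hline
1&(0,1,2)&(1,1,0,-2)&1/2&2\sqrt2-2&2\\
2&(0,1,3)&(1,2,0,-3)&1/2&3/4&1\\
3&(-1,1,2)&(1,1,1,-3)&0&e^{i\pi/3}&1\\
4&(1,1,3)&(1,2,-1,-2)&1/3&9/8&1\\
5&(1,1,3)&(1,2,-1,-2)&1/3&3(3-\sqrt3)/4&2\\
6&(1,1,3)&(1,2,-1,-2)&1/3&3(3+\sqrt3)/4&2\\
7&(-1,2,3)&(2,1,1,-4)&1/2&-1&1\\
8&(1,1,4)&(1,3,-1,-3)&1/2&4/3&1\\
9&(1,1,4)&(1,3,-1,-3)&1/2&8/9&1\\
10&(1,1,4)&(1,3,-1,-3)&1/4&8/9&1\\
11&(2,1,4)&(1,3,-2,-2)&1/2&8-4\sqrt3&1\\
12&(2,1,4)&(1,3,-2,-2)&1/2&12\sqrt2-16&2\\
13&(-1,2,4)&(2,2,1,-5)&0&(\sqrt5-1)/2&1\\
14&(1,1,6)&(1,5,-1,-5)&1/2&4/5&1\\
15&(3,1,6)&(1,5,-3,-3)&1/2&4\sqrt5-8&1
\end{array}$$
These fifteen lines are inequivalent to each other and to the first two families.
\end{thm}

In the region studied in \cite{Iw}, this gives the following.

\begin{cor}\label{cor1}
Assume $0<x<1$, $k,l>0$ and $k+l<m$. If \eqref{line} has a closed form, then $x$ is one of
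$$\tfrac34(3-\sqrt3),\quad \tfrac89,\quad 12\sqrt2-16,\quad \tfrac45,\quad 4\sqrt5-8.$$
Up to the exchange of $k$ and $l$, the direction is respectively $(1,1,3)$, $(1,1,4)$, $(2,1,4)$, $(1,1,6)$, $(3,1,6)$.
\end{cor}

\noindent\textbf{Remarks}\\
Identities on many lines of the table are known \cite{GS,Eb,Iw,BF}, and we claim no novelty for any single line. The new statement is that the list is complete.\\
Every one-term closed form lies on one of the listed lines. We do not enumerate the contiguous shifts for which one of the two terms disappears.\\
The necessity also holds for identities valid only at integer $w$, such as terminating sums. See Remark \ref{remseq}.

\section{Closed forms and rigid local systems}

\subsection{The contiguity module}

Let $\mathcal N$ be the cokernel of
$$\mathrm{d}_t:\mathcal O(U)[w]\,\Phi\longrightarrow\Omega^1(U)[w]\,\Phi,$$
and let $M=\C(w)\otimes_{\C[w]}\mathcal N$. This is the twisted de Rham cohomology of $U$. It has dimension $2$ over $\C(w)$, as $U$ has Euler characteristic $-2$. The shift $T:w\mapsto w+1$, with $T\Phi=\phi\Phi$, acts on $\mathcal N$ and on $M$. We write $[d]$ for the map $s\mapsto s^d$.

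\begin{prop}\label{prop1}
Under $T^{\pm d}$, the module $M$ is semisimple. Its length is the number of essential constituents of $[d]_*V$.
\end{prop}

\begin{proof}
We may replace $\phi$ by $\phi^d$ and assume $d=1$, since this proof does not use $\gcd(k,l,m)=1$. Put $s=T$ and $s\partial_s=-w$. This identifies $\C[w]\langle T^{\pm1}\rangle$ with the ring of differential operators on $\C^*$, which is the algebraic Mellin transform of \cite{LS}. It identifies $\mathcal N$ with the direct image by $\phi$ of the regular connection $\mathcal O(U)\Phi_0$, computed through the graph of $\phi$.

The map $\phi$ is the inclusion $U\subset\phi^{-1}(\C^*)$ followed by a finite map. At an added point $t_i$ we have $n_i=0$, so the monodromy of $\LL$ is nontrivial by nonresonance. The direct image by the inclusion is therefore the minimal extension. Finite maps preserve minimal extensions. Hence $\mathcal N$ is the minimal extension of the regular connection attached to $V$ (see \cite{HTT} for these notions; the convention for duals plays no role).

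The monodromy of $V$ is monomial, so a normal subgroup of finite index is diagonal. Thus $V$ is semisimple. So $\mathcal N$ is a direct sum of simple modules, one for each constituent of $V$. The localization of a simple module is simple or zero. It is zero exactly when $s\partial_s$ has an eigenvector in the module, that is, when the constituent is not essential.\qed
\end{proof}

\begin{prop}\label{prop2}
The line has a closed form with step $d$ if and only if $M$ is reducible under $T^{\pm d}$. In that case two terms suffice.
\end{prop}

\begin{proof}
Neither $b$ nor $c-b$ is a constant integer. So the regularized integral from $0$ to $1$ defines a $\C(w)$-linear map $I$ from $M$ to the meromorphic functions of $w$, and $I$ commutes with $T$. With $B=\Gamma(b)\Gamma(c-b)/\Gamma(c)$, Euler's formula gives
$$I\Big(\frac{\Phi\,dt}{t(1-t)}\Big)=Bf,\qquad I\Big(\frac{a\,\Phi\,dt}{(1-t)(1-xt)}\Big)=B\,\partial_xF .$$
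The function $F$ is a nonzero solution of a second order equation which is regular at $x$. So $I\neq0$. Note also that $TB/B$ is rational.

If $M$ is reducible, it is the sum of two stable lines by Proposition \ref{prop1}. Decomposing the first form above gives a closed form with at most two terms.

If $M$ is irreducible, then $I$ is injective, and $Bf$ generates a simple module of dimension $2$. A function with a closed form lies in a finite sum of modules of dimension $1$, and such a sum has no simple submodule of dimension $2$.\qed
\end{proof}

\begin{rem}\label{remseq}
Assume that $c$ is not a nonpositive integer at large integers $w$. Then restriction to these integers is a nonzero map from $\C(w)f+\C(w)\partial_xF$ to germs of sequences. If $M$ is irreducible this map is injective, and the same argument shows that the sequence $f(0),f(1),\dots$ has no closed form.
\end{rem}

\subsection{Proof of Theorem \ref{thm1}}

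Suppose that $\phi$ has $j$ distinct zeros and poles. By the Riemann--Hurwitz formula it has $j-2$ other critical points, counted with multiplicity. There are also $4-j$ points $t_i$ with $n_i=0$. So $V$ has at most two singular points in $\C^*$.

By Proposition \ref{prop1}, $V$ has one or two essential constituents. If it has two, we conclude by Proposition \ref{prop2} with $d=1$.

Suppose it has only one, $W$. The essential part of $[d]_*V$ is then $[d]_*W$. By Mackey's criterion, $[d]_*W$ is reducible if and only if $W$ is invariant under $s\mapsto\zeta s$ for some $\zeta\neq1$ with $\zeta^d=1$. Such a map must preserve the singular set of $W$ in $\C^*$, which has one or two points. So $\zeta=-1$, and $d=2$ suffices.\qed

\medskip
The ranks of $g-1$, over the local monodromies $g$ of $V$ or $[2]_*V$ in $\C^*$, add up to $2$. When there are two essential constituents, each has thus a single singular point in $\C^*$, where its monodromy is a pseudoreflection. These are the rigid hypergeometric local systems \cite{Ka1}, and their Mellin transforms are the two gamma products.

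\section{Reducible direct images}

\subsection{The monodromy group}

Let $N=\deg\phi$, and let $G\subset GL_N(\C)$ be the monodromy group of $V$. It is monomial in a basis $e_1,\dots,e_N$ indexed by a fibre of $\phi$. We use the following notation.
\begin{itemize}
\item $\bar G\subset S_N$ is the monodromy group of $\phi$, and $D$ is the diagonal subgroup of $G$.
\item $g_0$, $g_\infty$ and $g_v$, for $v\in\C^*$, are the local monodromies.
\item $H$ is the normal closure of the $g_v$, so that $G/H$ is cyclic.
\item $\mu_i$ is the monodromy of $\LL$ at $t_i$. We have $\mu_1\mu_2\mu_3\mu_4=1$.
\end{itemize}
If no $t_i$ lies over $v$, then $g_v$ is a permutation matrix after a rescaling of the basis. The cycles of $g_0$ and $g_\infty$ correspond to the $t_i$ with $n_i\ne0$. They have length $|n_i|$, and the $|n_i|$-th power acts on such a cycle by the scalar $\mu_i$.

Since $\gcd(n_i)=1$, $\phi$ is not a power of another rational function. So $H$ permutes the lines $\C e_i$ transitively, and its fixed space has dimension at most $1$. This fixed space is the nonessential part of $V$. By Frobenius reciprocity it is nonzero exactly when $\LL$ is defined by some $\phi^\beta$. We then say that \emph{$\LL$ is a power of $\phi$}. In that case $V$ is a twist of the permutation representation, and we obtain the following.

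\begin{lem}\label{lemsplit}
If $\LL$ is a power of $\phi$, then $V$ is split if and only if $\bar G$ is not $2$-transitive. Otherwise, $V$ is split if and only if it is reducible.
\end{lem}

\begin{lem}\label{lemdec}
If $\bar G$ is imprimitive, then after a M\"obius change of $t$ we have $\phi=\lambda\,t^{2p}(1-t^2)^q$, with $\lambda$ constant, $q$ odd and $p(p+q)\neq0$.
\end{lem}

\begin{proof}
Write $\phi=\psi\circ\rho$ with both degrees at least $2$. As $\phi$ is not a power, $\psi$ has $j\geq3$ distinct zeros and poles. They have at least $(j-2)\deg\rho+2$ preimages under $\rho$, and at most $4$. So $j=3$, $\deg\rho=2$, and $\rho$ is ramified over two of these three points. Finally $q$ is odd because $\gcd(n_i)=1$.\qed
\end{proof}

\subsection{Primitive groups}

If $N\geq2$, then $\bar G$ contains a transposition, a $3$-cycle or a double transposition, given by a critical value in $\C^*$. We use Jordan's classical results \cite[\S3.3]{DM}. A primitive group with a transposition is $S_N$. With a $3$-cycle, it contains $A_N$. With a double transposition, it contains $A_N$ or has degree at most $8$. By the list of primitive groups of degree at most $8$, a primitive $\bar G$ is therefore symmetric, or $3$-transitive, or one of
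\begin{equation}\label{groups}
C_3,\quad A_4,\quad D_5,\quad AGL_1(5),\quad PSL_2(5),\quad PSL_3(2),
\end{equation}
of degrees $3,4,5,5,6,7$. Here $D_5$ has order $10$. Only $C_3$ and $D_5$ are not $2$-transitive.

\begin{lem}\label{lemprim}
Assume that $\bar G$ is primitive and $V$ is reducible. Then $D$ is scalar, and there is a rank one local system $\chi$ such that one of the following holds.
\begin{enumerate}
\item[(i)] $\LL\simeq\phi^*\chi$.
\item[(ii)] $\bar G$ is $A_4$ or $PSL_2(5)$, and $V\simeq\chi\otimes\rho$. Here $\rho$ is induced from the character of order $2$ of a point stabilizer in $SL_2(3)$, respectively in $PSL_2(5)$. It is the sum of two irreducible representations of dimension $N/2$.
\end{enumerate}
In case (ii), $\LL^2\simeq\phi^*\chi^2$, and $\LL$ is not a pullback by $\phi$.
\end{lem}

\begin{proof}
If $D$ is not scalar, its characters on the lines $\C e_i$ are pairwise distinct by primitivity, and $V$ is irreducible. So $D$ is scalar.

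Suppose that $\bar G$ is symmetric or $3$-transitive. Take a nonscalar matrix $E$ commuting with $G$. Its diagonal is constant, so we may assume that it is zero. All other entries are nonzero by $2$-transitivity. The products $E_{ij}E_{ji}$ are all equal, and so are the products $E_{ij}E_{jh}E_{hi}$ for distinct indices. After multiplying $E$ by a constant, all these products equal $1$. Rescale the basis so that $E_{1j}=1$ for $j\neq1$. Then every off-diagonal entry is $1$. A monomial matrix commuting with this $E$ is a scalar times a permutation matrix, which gives (i).

For the groups \eqref{groups}, $V$ defines a projective representation of $\bar G$. As the fundamental group is free, $V\simeq\chi\otimes\mathrm{Ind}\,\epsilon$, where $\epsilon$ is a character of a point stabilizer in the Schur cover of $\bar G$. If $\epsilon$ extends to the whole cover, we have (i).
\begin{itemize}
\item The groups $C_3$, $D_5$, $AGL_1(5)$ are their own Schur covers, and $\epsilon$ always extends.
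\item In $SL_2(3)$ the stabilizer is cyclic of order $6$, and its cubic characters extend. The character of order $2$ is nontrivial on the centre, so it induces a sum of two representations of dimension $2$.
\item In $SL_2(5)$ the stabilizer is a Borel subgroup. The induced representation is reducible only if $\epsilon^2=1$. For $\epsilon$ of order $2$ it has two constituents of dimension $3$.
\item In $SL_2(7)$ the stabilizer is the binary octahedral group, whose characters factor through $S_4$. The sign induces a representation of $PSL_3(2)$ of dimension $7$ without fixed vector. The nontrivial irreducible degrees are $3,3,6,7,8$, so it is irreducible.
\end{itemize}
The last assertion holds because $\epsilon^2=1$ and $V$ has no constituent of rank one.\qed
\end{proof}

\subsection{Normal forms}

\begin{lem}\label{lemkum}
Let $\sigma\neq\mathrm{id}$ be a M\"obius map permuting the $t_i$ and preserving the $n_i$ and the $\mu_i$. If $\sigma$ fixes two of the $t_i$, the line is equivalent to a Kummer line. This is so in particular if $\phi\circ\sigma=-\phi$.
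\end{lem}

\begin{proof}
Put the two fixed points at $0$ and $\infty$. The other two are exchanged, so they can be put at $\pm1$. Then $x=-1$ and $c-b+a$ is a constant integer. For the last assertion, $\sigma$ has finite order, hence two fixed points. If $\phi\circ\sigma=-\phi$, these are zeros or poles of $\phi$.\qed
\end{proof}

\begin{lem}\label{lemgamma}
Let $n=(1,e,-1,-e)$ or $n=(1,e,-j,-j)$. Assume that every diagonal power of $g_0$ and of $g_\infty$ is scalar. Then the line is equivalent to $F(kw+\gamma,lw;mw;x)$, with $(e+1)\gamma\in\Z$ in the first case and $2\gamma\in\Z$ in the second.
\end{lem}

\begin{proof}
Translate $w$ so that $\mu_1=1$. As $g_0^e$ is scalar, $\mu_2=\mu_1^e=1$, and so $\mu_3\mu_4=1$. The condition on $g_\infty$ gives $\mu_4=\mu_3^e$ in the first case and $\mu_4=\mu_3$ in the second.\qed
\end{proof}

In this normal form, $\LL$ is a power of $\phi$ if and only if $\gamma\in\Z$. Changing the sign of $\gamma$ gives an equivalent line.

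\section{Classification of the lines with a closed form}

Kummer lines and the dihedral line have closed forms by \eqref{kummer} and \eqref{dihedral}. We now find all the other lines for which $V$ is split or symmetric, and we check in each case that it really is. All statements are up to equivalence. In the symmetric case, $V$ has two opposite singular points in $\C^*$.

\subsection{Case 1: some $n_i$ vanishes}

If two of the $n_i$ vanish, then $N=1$ and $V$ is not split. If it is symmetric, Lemma \ref{lemkum} applies.

Assume now that only $n_3$ vanishes, so that $\mu_3\neq1$. Besides its zeros and poles, $\phi$ has one critical point $\tau$, which is simple. By Lemma \ref{lemdec}, $\bar G=S_N$. Put $v=\phi(\tau)$ and $u=\phi(t_3)$.

\medskip\noindent\textbf{Reducible $V$.}
By Lemma \ref{lemprim}, $\LL\simeq\phi^*\chi$, and $\chi$ is ramified at $u$. Since $\LL$ is unramified at the other points over $u$, they must all be critical. There are two possibilities.

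If $N=2$ and $t_3=\tau$, Lemma \ref{lemkum} applies to the deck involution.

Otherwise $N=3$, the fibre over $u=v$ is $\{\tau,t_3\}$, and $\chi$ has monodromy $-1$ there. Then $\phi=t(1-t)^2$, $\tau=1/3$, $t_3=4/3$, and $\LL$ is defined by $(\phi-v)^{1/2}$ up to a power of $\phi$. This is line 2. It is split by Lemma \ref{lemsplit}.

\medskip\noindent\textbf{Symmetric $V$.}
Now $u=-v$, so $V$ is irreducible by the above. The matrix $g_u$ is diagonal, with eigenvalues $\mu_3,1,\dots,1$. It is conjugate in $GL_N$ to the transposition $g_v$, so $\mu_3=-1$. The normal closure of $g_u$ is abelian, hence so is that of $g_v$. The latter maps onto $S_N$, so $N=2$ and $\phi=t(1-t)$.

All conjugates of $g_0$ and $g_u$ are diagonal, so they commute. By symmetry $g_0$ also commutes with $g_v$. Thus $g_0$ is scalar and $\mu_1=\mu_2$. The equation $u=-v$ reads $x^2+4x-4=0$, and its two roots are exchanged by $t\mapsto1-t$. This is line 1.

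Conversely, on line 1 the system $V$ is irreducible of rank $2$, with three singular points $u,v,\infty$. It is therefore rigid, that is, determined by its local monodromies. These are the same for $[-1]^*V$, so $V$ is symmetric.

\medskip
In the remaining cases no $n_i$ vanishes. Then $\phi$ has two critical points $\tau_1,\tau_2$ in $U$, possibly equal, with critical values $v_1,v_2$.

\subsection{Case 2: $\bar G$ is imprimitive}

By Lemma \ref{lemdec}, we may take $\phi=t^{2p}(1-t^2)^q$. Then $v_1=v_2=v$, so $V$ is not symmetric. If $\LL$ is invariant under $t\mapsto-t$, Lemma \ref{lemkum} applies. Assume that it is not, and that $V$ is reducible.

Index the fibre by $\pm1,\dots,\pm r$, with $N=2r$, so that $t\mapsto-t$ changes the sign. The stabilizer of $i$ acts on $e_i$ and $e_{-i}$ by different characters. So every matrix commuting with $G$ has zero entries at the places $(i,-i)$. Let $E\neq0$ be such a matrix, with zero diagonal.

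Suppose $r\geq3$. The conjugates of $g_v$ act on the fibre as permutations $(i,j)(-i,-j)$, which are reflections of the Weyl group of type $D_r$. They generate a subgroup which is transitive on the $2r$ indices. The only reflection subgroup with this property is the whole Weyl group, so all its reflections occur. The conjugates which fix $e_1$ and $e_{-1}$ therefore generate a group transitive on the other indices. It follows that $E_{ij}\neq0$ whenever $j\neq\pm i$, and that $E_{1,j}E_{j,-1}$ does not depend on $j\neq\pm1$. Hence $(E^2)_{1,-1}\neq0$, which is a contradiction.

So $r=2$ and $\phi=t^2(1-t^2)$. Besides $t'=\pm t$, the curve $\phi(t)=\phi(t')$ has a single component, the circle $t^2+t'^2=1$. By Mackey's criterion, $V$ is reducible if and only if $\LL(t)\simeq\LL(t')$ on the circle. Translate $w$ so that $\LL$ is defined by $t^\beta(1+t)^{-\gamma}$. The local monodromies at $(0,1)$ and $(0,-1)$ give $\beta\in\Z$ and $2\gamma\in\Z$. So $\gamma=1/2$, which is line 7.

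Conversely, $2(1+t)(1+t')=(1+t+t')^2$ on the circle, so line 7 is split.

\subsection{Case 3: $\bar G$ is primitive and $V$ is split}

We follow the alternatives of Lemma \ref{lemprim}. Recall that $g_0$ and $g_\infty$ have four cycles in total.

\medskip\noindent\textbf{$\LL$ is a power of $\phi$.}
By Lemma \ref{lemsplit}, $V$ is split exactly when $\bar G$ is $C_3$ or $D_5$. For $C_3$, one of $g_0,g_\infty$ is trivial in $\bar G$, so we may take $\phi=1-t^3$. This is line 3. For $D_5$, one of them is a rotation and the other is a reflection. So we may take the Chebyshev map
$$\phi=T_5(t)+1=(t+1)(4t^2-2t-1)^2 .$$
Sending its two double zeros to $0$ and $1$ gives line 13.

\medskip\noindent\textbf{$\LL\simeq\phi^*\chi$ is not a power of $\phi$.}
Such a $V$ is always split. The system $\chi$ is ramified at some $v\in\C^*$, and all the points over $v$ must be critical. So $N\leq4$.
\begin{itemize}
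\item If $N=2$, then $\chi$ has monodromy $-1$ at exactly one critical value. Indeed, if it had this monodromy at both, $\LL$ would be a power of $\phi$. This is the dihedral line.
\item If $N=3$, then $\tau_1=\tau_2$. For $n=(1,1,1,-3)$, $\LL$ would be a power of $\phi$. So $n=(1,2,-1,-2)$, and $x=9/8$ by the Appendix. Up to a power of $\phi$, $\LL$ is defined by $(\phi-v)^{\pm1/3}$. This is line 4.
\item If $N=4$, then $g_v$ lies over the Klein group $K$, so $\bar G/K$ is cyclic and $\bar G=A_4$. Both $g_0$ and $g_\infty$ are $3$-cycles, so $n=(1,3,-1,-3)$, and $x=8/9$ by the Appendix. Up to a power of $\phi$, $\LL$ is defined by $(\phi-v)^{1/2}$. This is line 9.
\end{itemize}

\noindent\textbf{Alternative (ii).}
The groups $A_4$ and $PSL_2(5)$ contain no transposition, so there is a single critical value $v$. Counting cycles and using $\gcd(n_i)=1$, we find five possibilities.
$$\begin{array}{c|c|c|c|c}
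\bar G&n&\text{order of }g_v&x&\text{line}\\ \hline
A_4&(1,3,-1,-3)&3&4/3&8\\
A_4&(1,3,-1,-3)&2&8/9&10\\
A_4&(1,3,-2,-2)&3&8-4\sqrt3&11\\
PSL_2(5)&(1,5,-1,-5)&2&4/5&14\\
PSL_2(5)&(1,5,-3,-3)&2&4\sqrt5-8&15
\end{array}$$
In the first three rows $x$ is computed in the Appendix. For these values the group is indeed $A_4$, as it is transitive, even, and contains a $3$-cycle.

Up to automorphism, $PSL_2(5)\simeq A_5$ has exactly one generating triple with product $1$ and orders $(5,5,2)$, and exactly one with orders $(5,3,2)$. This follows from Frobenius' formula. All automorphisms are induced by $PGL_2(5)\subset S_6$. So each of the last two rows corresponds to exactly one cover, and it has genus $0$. In the fourth row, uniqueness implies that $x$ is real, and the Appendix then gives $x=4/5$. The last cover is Klein's modular map of level $5$,
$$1/\phi=(t^2+10t+5)^3/t=1728+(t^2+22t+125)(t^2+4t-1)^2/t .$$
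The ratio of the roots of $t^2+10t+5$ is $9-4\sqrt5$, which gives $x=4\sqrt5-8$.

For each of the five covers, some $\chi\otimes\rho$ is the direct image of a system $\LL$ unramified over $v$. Indeed, we only have to make $g_v$ a permutation matrix up to a rescaling of the basis. If $g_v$ is a $3$-cycle, we take its lift of order $3$. If it is an involution of $A_4$, we multiply a lift by $i$. If it is an involution of $PSL_2(5)$, it acts by $-1$ on its two fixed lines, and we multiply it by $-1$. The resulting $V$ is split.

It remains to identify $\LL$, and Lemma \ref{lemgamma} applies since $D$ is scalar. Except in the second row, there is a noncritical point over $v$. Then $\LL^2\simeq\phi^*\chi^2$ is a power of $\phi$, while $\LL$ is not, so $\gamma=1/2$. In the second row $4\gamma\in\Z$. The values $0$ and $1/2$ give pullbacks, as we saw for line 9, so $\gamma=\pm1/4$. We obtain lines 8, 10, 11, 14 and 15.

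\subsection{Case 4: $\bar G$ is primitive and $V$ is symmetric}

Here $v_1=-v_2$ and $\bar G=S_N$. The system $[-1]^*V$ is the direct image of $\LL$ by $-\phi$. If the pairs $(\phi,\LL)$ and $(-\phi,\LL)$ are isomorphic, Lemma \ref{lemkum} gives a Kummer line. Assume that they are not.

Then $\LL$ is not a power of $\phi$. Otherwise, the permutation representations of $\phi$ and $-\phi$ would have the same kernel. They would differ by an automorphism of $S_N$ which preserves transpositions and is therefore inner, and the pairs would be isomorphic. So $V$ is irreducible.

Also $N\neq2$. Otherwise $\phi$ and $-\phi$ would be the same double cover, and Mackey's criterion would make the pairs isomorphic.

We claim that $D$ is not scalar. Suppose it is. Consider two conjugates of $g_{v_1}$ or $g_{v_2}$ which lie over the same transposition. Their quotient is diagonal and has an entry $1$, so they are equal. Rescale the basis so that those over the transpositions $(1,j)$ are permutation matrices. Then all of them are, and $H$ fixes $\sum e_i$. This contradicts irreducibility.

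By primitivity, the only lines stable under $D$ are then those of $\Sigma=\{\C e_i\}$. The isomorphism $V\simeq[-1]^*V$ gives a second system $\Sigma'\neq\Sigma$ of $N$ lines, on which $G$ acts as $S_N$. Let $D'$ be the kernel of this action. The image of $D$ in the symmetric group of $\Sigma'$ is a nontrivial abelian normal subgroup $K$. So either $N=3$ and $K=A_3$, or $N=4$ and $K$ is the Klein group. In the same way, $D'$ acts on $\Sigma$ as $K$. This has two consequences.
\begin{itemize}
\item An element of $D\cap D'$ commutes with $D'$, which is transitive on $\Sigma$. So it is scalar. As $g_0$ and $g_\infty$ have the same cycle types on $\Sigma$ and on $\Sigma'$, all their diagonal powers are scalar.
\item The two maps $G\to S_N/K$ have the same kernel $DD'$.
\end{itemize}

\noindent\textbf{Degree $3$.}
If $n=(1,1,1,-3)$, then $g_0$ is scalar. The group $G$ is generated by $g_0$ and two reflections, so it has a stable line, which is excluded. Thus $n=(1,2,-1,-2)$. Lemma \ref{lemgamma} gives $\gamma=\pm1/3$, and $v_1=-v_2$ gives $8x^2-36x+27=0$ by the Appendix. These are lines 5 and 6.

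To see that they occur, let $h_0,h_1$ be free generators of the fundamental group of $\C^*\setminus\{1\}$. We represent them on the space with basis $e_j$, $j\in\Z/3$. Send $h_0$ to the unitary Fourier transform, and $h_1$ to the permutation $e_j\mapsto e_{1-j}$. The pullback by $[2]$ is generated by $h_0^2$, $h_1$ and $h_0h_1h_0^{-1}$. The first is $e_j\mapsto e_{-j}$, and the third is $e_j\mapsto\omega^{j}e_{-j}$, with $\omega$ a primitive cube root of $1$.

This pullback is monomial, irreducible and invariant under $[-1]$. Its four local monodromies lie over transpositions, and those in $\C^*$ are permutation matrices up to rescaling. So it is a symmetric system $V$ with $n=(1,2,-1,-2)$. The $n_i$ are distinct, so it does not come from a Kummer line. It therefore comes from line 5 or line 6. The reducibility of $M$ under $T^2$ is preserved by automorphisms of $\C$, so both lines occur.

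\medskip\noindent\textbf{Degree $4$.}
By the second consequence, the monodromy map onto $S_4/K\simeq S_3$ is invariant under $[-1]$ up to conjugacy. As $S_3$ has trivial centre, this map extends to the fundamental group of $\C^*\setminus\{v_1^2\}$. We obtain $h_0h_1h_\infty=1$ in $S_3$, where $h_1$ is a transposition and $h_0^2,h_\infty^2$ are conjugate to the images of $g_0,g_\infty$.

One of $h_0,h_\infty$ is odd, so its square is trivial. Hence one of $g_0,g_\infty$ lies over $K$, and the other lies over $A_4$. This forces $n=(1,3,-2,-2)$. Lemma \ref{lemgamma} gives $\gamma=1/2$, and $v_1=-v_2$ gives
$$(x-2)(x^2+32x-32)=0 .$$
For $x=2$, Lemma \ref{lemkum} applies to $t\mapsto t/(2t-1)$. The other two roots are exchanged by relabelling the two poles. This is line 12.

It occurs because of line 9 and the quadratic transformation
$$F(w,w+\tfrac12;4w;y^2)=(1+y)^{-2w}F\Big(2w,4w-\tfrac12;8w-1;\frac{2y}{1+y}\Big),$$
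taken at $y=2\sqrt2/3$, where $2y/(1+y)=12\sqrt2-16$.

\subsection{Proof of Theorem \ref{thm2} and Corollary \ref{cor1}}

The four cases are exhaustive, so only the inequivalence remains. The following are invariants: $n$ up to order and sign; $x$ up to the relabellings which preserve $\pm n$; the order of $\LL$ modulo powers of $\phi$. They separate the fifteen lines from each other and from the dihedral line. Only line 7 has $x\in\{-1,\frac12,2\}$. On it the exponents at $\pm1$ differ by $1/2$, and $n_1\neq n_4$. So it is not a Kummer line.

In Corollary \ref{cor1}, the points $0,1$ are zeros of $\phi$ and the points $1/x,\infty$ are poles. The dihedral line has $k+l=m$, so it is excluded. A Kummer line would have $x=1/2$, and its involution would exchange a zero and a pole, which is impossible. The relabellings which preserve the partition into zeros and poles send $x$ to $x$ or $x/(x-1)$. So only lines 5, 9, 10, 12, 14 and 15 remain, with the same $x$. The relabellings which fix $x$ change $(k,l)$ into $(l,k)$, $(m-k,m-l)$ or $(m-l,m-k)$. The last two violate $k+l<m$.\qed

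\section{Examples}

\noindent\textbf{A rational pullback}\\
On line 2, put $s=\frac{27}4t(1-t)^2$. Then $1-s=(1-3t)^2(1-\frac34t)$, and
$$\frac{ds}{s\sqrt{1-s}}=\pm\frac{dt}{t(1-t)\sqrt{1-3t/4}} .$$
The interval $0<t<1$ covers $0<s<1$ twice, so the Euler integral becomes a beta integral:
$$F(\tfrac12,w;3w;\tfrac34)=2\Big(\frac4{27}\Big)^{w}\frac{\sqrt\pi\,\Gamma(3w)}{\Gamma(w+\frac12)\Gamma(2w)} .$$
Gosper's evaluation at $x=1/4$ lies on an equivalent line.

\medskip\noindent\textbf{One term or two}\\
On line 7, put $t=\cos\theta$ and use Cauchy's formula for $\int_0^\pi\sin^{\nu}u\,e^{i\beta u}du$. With
$$J_\beta=\frac{\pi\sin(\pi\beta)}{\sqrt2\;16^w\,\Gamma(w+1)\Gamma(w+1+\beta)\Gamma(w+1-\beta)},$$
we obtain
\begin{align*}
F(\tfrac12-w,2w+1;3w+2;-1)&=\Gamma(3w+2)\,J_{1/8},\\
F(\tfrac12-w,2w+2;3w+3;-1)&=\frac{\Gamma(3w+3)}{2(2w+1)}\,(J_{3/8}-J_{1/8}).
\end{align*}
The two terms come from the two rigid constituents of $V$. The two functions are contiguous, but only the first satisfies Definition \ref{defone}.

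\medskip\noindent\textbf{Equal critical values without a closed form}\\
Take the direction $(1,1,6)$, and let $x$ be a root of $125x^2-225x+108$. The two critical values of $\phi$ coincide, as they do at $x=4/5$. By Theorem \ref{thm2}, there is no closed form for any $a_0,b_0,c_0$. So the condition that $\phi$ is a Belyi map is not sufficient.

\section{Conclusion}

A closed form along a line is a splitting of a monomial local system into rigid pieces. The local monodromy in $\C^*$ moves at most four sheets, and outside the Kummer lines this bounds the degree of $\phi$ by $6$. This is why there are finitely many strange evaluations up to equivalence, and why all their arguments are rational or quadratic.

We have not treated the resonant lines, which lead to polynomials and incomplete beta functions, nor irrational directions. The argument of Section 2 adapts to Euler integrals with more than four singular points. It would be interesting to know whether the closed forms of the Appell and Lauricella functions admit a similar list.

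\appendix
\section*{Appendix}

When no $n_i$ vanishes, the critical points $\tau_1,\tau_2$ are the roots of
$$n_4x\,t^2+\big(n_1+n_2+(n_1+n_3)x\big)t-n_1 .$$
Put $p=\tau_1\tau_2$. We use this equation to eliminate $x$ from $v_i=\phi(\tau_i)$.

\medskip\noindent\textbf{The direction $n=(1,e,-1,-e)$.}
Here
$$p=\frac1{ex},\qquad \tau_1+\tau_2=(e+1)p,\qquad v_i=e\,\tau_i^2(1-\tau_i)^{e-1}.$$
We have $\tau_1=\tau_2$ exactly when $x=(e+1)^2/(4e)$. This is $9/8$ for $e=2$, $4/3$ for $e=3$, and $9/5$ for $e=5$.
\begin{itemize}
\item For $e=2$, $v_1+v_2=-2p(27p^2-18p+2)$. It vanishes exactly when $8x^2-36x+27=0$.
\item For $e=3$, $v_i=3y_i^2$ with $y_i=\tau_i(1-\tau_i)$, and
$$y_1-y_2=(\tau_1-\tau_2)(1-4p),\qquad y_1+y_2=2p(3-8p).$$
The value $p=1/4$ gives $\tau_1=\tau_2$. So $v_1=v_2$ with $\tau_1\neq\tau_2$ exactly when $x=8/9$.
\item For $e=5$, $v_i=5y_i^2$ with $y_i=\tau_i(1-\tau_i)^2$, and
$$y_1-y_2=(\tau_1-\tau_2)(1-4p)(1-9p),\qquad y_1+y_2=2p(108p^2-45p+5).$$
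The value $p=1/9$ gives $\tau_1=\tau_2$. So $v_1=v_2$ with $\tau_1\neq\tau_2$ exactly when $(5x-4)(125x^2-225x+108)=0$. The quadratic factor has no real root.
\end{itemize}

\noindent\textbf{The direction $n=(1,3,-2,-2)$.}
Here
$$p=\frac1{2x},\qquad \tau_1+\tau_2=4p-\frac12,\qquad 4v_i=\tau_i(1-\tau_i)(1+2\tau_i)^2 .$$
We have $\tau_1=\tau_2$ exactly when $x^2-16x+16=0$. The roots $8\pm4\sqrt3$ are exchanged by relabelling the two poles. Finally
$$4(v_1+v_2)=-2p\,(512p^3-384p^2+60p+1),$$
which vanishes exactly when $(x-2)(x^2+32x-32)=0$.

\end{document}
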